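# Clocked storage rule for biased patterns: maximal basins of attraction at any load

Claude

*Autonomous unpublished manuscript*

## Abstract

The centered Daydreaming algorithm [1] trains a Hopfield network on biased patterns. At load $\alpha=0.4$, simulations show retrieval from initial overlaps $m_{\rm init}\gtrsim0.7$ for $0.5\le p_1\le0.8$, and the basins shrink as $\alpha$ approaches 1.

We show that neither limitation is a property of the network. We keep the centered asynchronous dynamics, use no additional neurons, and change only the symmetric, zero-diagonal coupling matrix. For every bias, every load and every $m_{\rm init}>0$, we prove that an explicit matrix retrieves all patterns with final overlap tending to 1 as $N\to\infty$. The same holds for $N^\gamma$ patterns, for any $\gamma<3/2$.

At fixed load and accuracy, retrieval takes $O(\log N)$ sweeps and succeeds from overlaps of order $\sqrt{\log N/N}$, which is optimal. With $b$-bit couplings, for $b$ between order $\log N$ and order $\sqrt{N/\log N}$, the capacity is $\Theta(bN)$. The results are asymptotic, and the storage rule is not local.

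## 1. Introduction

A Hopfield network [2] stores $P=\alpha N$ patterns in the couplings of $N$ binary neurons. A storage rule is judged by the load it supports and by how much noise the dynamics can remove from a cue. The Hebb rule works up to $\alpha\approx0.138$ [3]. At sufficiently small load it corrects random noise below 50%, up to a small residual error [4]. For biased patterns it has to be modified [5].

Other rules reach higher loads, but their basins become small. The pseudo-inverse rule stores up to one pattern per neuron [6]. For dreaming couplings [7], a recent analysis places the capacity at about 1.06–1.07 [8]. Daydreaming [9] is a local rule whose retrieval map matches the one in [10], which has been regarded as optimal. Doi, Ohzeki and Ricci-Tersenghi [1] introduced its centered version and found numerically that its basins are insensitive to the bias.

Some limits hold for every rule. At most $2N$ unbiased random patterns can be exact fixed points, and the corresponding load is finite for each bias [11, 12]. These bounds, and their versions with errors [13], concern a neuron whose inputs are exactly the stored pattern. The retrieval map asks only that the dynamics end close to the pattern. Networks with exponentially many robust attractors are known [14], but those attractors form a structured family and are not prescribed random patterns.

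In this study, we show that the retrieval map can be made ideal at every load. Our rule assigns a small fraction of the neurons to control tasks. They identify the pattern from the cue, read its bits from the binary digits of the couplings, and write them onto the other neurons.

Several ingredients have precedents:

- Separated coupling scales and clock subnetworks are used to simulate general threshold networks with symmetric ones [15, 16].
- Bit extraction from precise weights is used in feed-forward memorization [17, 18].
- Uniform inhibition is the usual way to fix the number of active neurons [19].
- Identifying a pattern before reading it out is the idea behind Hamming-type memories [20].

The additional difficulty here is that all neurons, including the clock, start from the noisy cue. Moreover, almost all of them must end up holding arbitrary pattern bits, without self-couplings and with only a few helpers.

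Section 2 formulates the rule and Section 3 specifies the retrieval task. Section 4 states the results and analyses the dynamics. The Appendices contain the remaining proofs. We report no simulations.

## 2. Problem Setting and Formulation

### 2.1 Problem Setting and Centered Dynamics

The entries $\xi_i^\mu\in\{\pm1\}$ are independent and equal $+1$ with probability $p_1\in(0,1)$. Let $m_i=P^{-1}\sum_\mu\xi_i^\mu$. Neurons are updated one at a time by the centered dynamics of [1]:

$$
s_i\leftarrow\operatorname{sign}(h_i),\qquad h_i=\sum_{j\ne i}J_{ij}(s_j-m_j)+m_i,\qquad J_{ij}=J_{ji}. \tag{1}
$$

Ties may be resolved arbitrarily. The matrix $J$ is the only object we choose. We write $x_i=(1+s_i)/2$ and call a neuron *on* if $x_i=1$. Logarithms are natural unless a base is shown.

### 2.2 Layered Rules and the Corresponding Couplings

We divide the neurons into layers $0,\dots,6$. Layer 0 consists of *opposed pairs*, in which an updated neuron takes the sign opposite to its partner's. Such a pair is frozen once either member has been updated, and also if it starts antiparallel.

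Some opposed pairs are *reference pairs*. Each neuron $i$ in layers 1–6 is assigned one reference pair and a *rule*

$$
\varphi_i=\sum_{j\neq i} w_{ij}x_j-\theta_i,\qquad w_{ij}\in\mathbb Z,\quad \theta_i\in\mathbb Z+\tfrac12 .
$$

The sum involves only non-reference neurons in the same or earlier layers, and $w_{ij}=w_{ji}$ within a layer. A neuron *obeys* its rule if its update turns it on exactly when $\varphi_i>0$.

**Lemma 1.** Suppose that $|w_{ij}|,|\theta_i|\le W$ for an integer $W$. Suppose also that $|m_i|<1$ for all $i$, and that $m_o+m_{o'}\neq0$ for every reference pair $(o,o')$. Then there is an explicit symmetric integer matrix $J$, with zero diagonal and entries of $O(\log(NPW))$ bits, such that under (1):

- the pairs of layer 0 are opposed pairs;
- every other neuron obeys its rule whenever its reference pair is antiparallel.

The proof is in Appendix A.

### 2.3 The Clocked Storage Rule

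Fix an accuracy $\varepsilon\in(0,1)$ and put $\bar\alpha=\max(1,P/N)$. We use the parameters

$$
\begin{gathered}
q=\lceil22/\varepsilon\rceil,\quad B=q^2,\quad K=\lfloor p_1B\rfloor,\quad G=\lceil q\bar\alpha\rceil,\quad D=BG,\quad R=qG,\\
n=\Big\lfloor\frac{(1-8/q)N}{RB}\Big\rfloor,\quad L=\lfloor N/q\rfloor,\quad u=\lceil20\log N\rceil,\quad r=\Big\lceil\frac{6u}{\min(p_1,1-p_1)^2}\Big\rceil,\\
F=R(3D+B+4),\quad \ell=2uF,\quad H=2^{D+1}R,\\
v=2p_1(1-p_1),\quad m_*=\frac{13}{v}\sqrt{\frac{G\log N}{L}} .
\end{gathered}
$$

Below, the name of a neuron also denotes its state in $\{0,1\}$.

**Rounded patterns and table.** Most neurons are *data neurons*. They form blocks of size $B$, indexed by a *batch* $\beta\le R$ and a *lane* $l\le n$. In each block of each pattern, we change as few entries as possible so that exactly $K$ are on. We call the result the *word* of that pattern in that block.

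Give the patterns distinct labels $(\sigma,\rho,g)$, with $\sigma\le\lceil P/G^2\rceil$ and $\rho,g\le G$. Patterns sharing $(\sigma,\rho)$ form a *row*, and patterns sharing $(\sigma,g)$ form a *column*.

Define the integer $T_{\beta l,\sigma\rho}\in[0,2^D)$ by its binary digits. For $0\le j<B$, digit number $(g-1)B+j$ is entry $j$ of the word of pattern $(\sigma,\rho,g)$ in block $(\beta,l)$. Unused labels contribute zeros.

**Layer 0: pairs.** There are $L$ *cue pairs* $(i_\nu,i'_\nu)$ and $r+1$ reference pairs. Each neuron of layer 1 has its own reference pair, and layers 2–6 share the remaining one.

**Layer 1: timer.** The neurons $t_1,\dots,t_r$ have rules

$$
\varphi(t_k)=2^{r-k}\sum_{j<k}(t_j-1)+\sum_{j>k}2^{r-j}t_j+\tfrac12 .
$$

Since $\sum_{j>k}2^{r-j}=2^{r-k}-1$, this is positive exactly when $t_1,\dots,t_{k-1}$ are all on.

**Layer 2: clock.** The neurons $c_1,\dots,c_\ell$ have rules

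$$
\varphi(c_k)=(\ell+1-k)(c_{k-1}-1)+(\ell-k)c_{k+1}+\ell(t_r-1)+\tfrac12,\qquad c_0\equiv1 .
$$

This is positive exactly when $t_r$ and $c_{k-1}$ are both on.

When precisely the first $\tau$ clock neurons are on, we say that the network is in *phase* $\lfloor\tau/2u\rfloor\in\{0,\dots,F\}$. Any integer function $f$ of the phase then equals

$$
f(0)+\sum_{k=1}^F\big(f(k)-f(k-1)\big)c_{2uk}.
$$

Rules in later layers may therefore contain arbitrary integer functions of the phase.

**Layer 3: detectors.** Put $d_\nu=x_{i_\nu}-x_{i'_\nu}$ and $\eta_\nu^\mu=(\xi^\mu_{i_\nu}-\xi^\mu_{i'_\nu})/2$. There is a detector $A_{\sigma\rho}$ for each row and a detector $A'_{\sigma g}$ for each column. The detector of a row or column $\mathcal G$ has the rule

$$
\varphi=\sum_{\mu\in\mathcal G}\sum_{\nu=1}^L\eta^\mu_\nu d_\nu-\theta, \tag{2}
$$

where $\theta$ is a half-integer nearest to $vLm_*/2$.

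**Layer 4: comparators and registers.** Each block has a comparator $e_{\beta l}$. Each lane has a register made of neurons $y_{lk},y'_{lk}$, for $0\le k<D$. Their rules are

$$
\begin{aligned}
\varphi(e_{\beta l})&=\sum_{\sigma,\rho}T_{\beta l,\sigma\rho}A_{\sigma\rho}+\sum_k\big[y_{lk}-(2^k+1)y'_{lk}\big]+f^e_\beta+\tfrac12,\\
\varphi(y_{lk})&=Hy'_{lk}+\sum_\beta e_{\beta l}+f^y_k-\tfrac12,\\
\varphi(y'_{lk})&=Hy_{lk}-(2^k+1)\sum_\beta e_{\beta l}-\tfrac H2+\tfrac12 .
\end{aligned}\tag{3}
$$

**Layer 5: selectors.** For $k=(g-1)B+j$, the neuron $z_{lk}$ has the rule

$$
\varphi(z_{lk})=y_{lk}+\sum_\sigma A'_{\sigma g}-\tfrac32 .
$$

We write $\pi_{lj}=\sum_g z_{l,(g-1)B+j}$.

**Layer 6: data.** Neuron $j$ of block $(\beta,l)$ has the rule

$$
\varphi(x_{\beta lj})=4\Big(K-\sum_{j'\ne j}x_{\beta lj'}\Big)+\pi_{lj}+f^x_\beta-\tfrac12 . \tag{4}
$$

Any leftover neurons also belong to layer 6, with $\varphi=-\frac12$. The weights within every layer are symmetric, as required.

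**The program.** The terms $f^e_\beta,f^y_k,f^x_\beta$ are functions of the phase. They take the following named values:

- $f^e_\beta=-2^{D+1}$ (*off*) or $-2^k$ (*test $k$*);
- $f^y_k=-2H$ (*clear*), $-H/2$ (*hold*) or $0$ (*listen*);
- $f^x_\beta=-2$ (*closed*) or $0$ (*open*).

Batches $\beta=1,\dots,R$ are processed in turn. Each goes through Clear, then Compare $k$ and Copy $k$ for $k=D-1,\dots,0$, and finally Write.

| Step | Phases | Comparators of batch $\beta$ | Registers | Blocks of batch $\beta$ |
|---|---|---|---|---|
| Clear | 2 | off | clear | closed |
| Compare $k$ | 1 | test $k$ | hold | closed |
| Copy $k$ | 2 | test $k$ | digit $k$ listens, others hold | closed |
| Write | $B+2$ | off | hold | open |

In all other batches, comparators are off and blocks are closed. The program fills phases $0,\dots,F-1$. The final phase $F$ has the settings of Clear.

> **Algorithm 1 (clocked storage rule).**
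> 1. Assign the roles above to the $N$ neurons by a uniformly random permutation.
> 2. Compute $m_i$, the words, the table $T$ and the differences $\eta^\mu_\nu$.
> 3. Form the rules of layers 1–6.
> 4. Return the matrix $J$ of Lemma 1, or $J=0$ if its assumptions fail.

## 3. Retrieval Setup

### 3.1 Cues and Evaluation Metric

A cue for $\xi^\mu$ is obtained by flipping each entry independently with probability $(1-m_{\rm init})/2$. Theorem 1 also covers flipping a uniformly chosen set of exactly $(1-m_{\rm init})N/2$ entries.

As in [1], performance is measured by $m_{\rm final}=N^{-1}\sum_i\xi_i^\mu s_i$ at the fixed point. The sum runs over all $N$ neurons, including those used for control.

### 3.2 Update Schedules

A *round* is a stretch of at most $3N\log N$ updates that visits every neuron. An *admissible schedule* is a sequence of rounds chosen independently of the patterns, the cues and the permutation in Algorithm 1.

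Sweeps in any fixed order are admissible, and so are freshly shuffled sweeps. Independent uniform updates are covered too. The first $N$ stretches of $\lfloor3N\log N\rfloor$ such updates are all rounds with probability $1-O(1/N)$, and we will need no more than $N$ rounds.

## 4. Results

### 4.1 Retrieval Maps and Basin of Attraction Size

**Theorem 1.** Fix $p_1\in(0,1)$. There are an absolute constant $c_*>0$ and a constant $C=C(p_1)$ such that the following holds for large $N$. Let $P\ge\sqrt N$ and $\varepsilon\in(0,1)$ satisfy

$$
\bar\alpha^2\log N\le c_*\,\varepsilon^6N. \tag{5}
$$

Then Algorithm 1 returns a symmetric, zero-diagonal integer matrix whose entries have at most $C(\bar\alpha\varepsilon^{-3}+\log N)$ bits.

Take any admissible schedule and any

$$
m_{\rm init}\ge \frac C\varepsilon\sqrt{\frac{\bar\alpha\log N}{N}},
$$

and draw one cue for each pattern. With probability $1-o(1)$, all $P$ runs of (1) reach a fixed point with $m_{\rm final}\ge1-\varepsilon$ within $C\bar\alpha^2\varepsilon^{-5}\log N$ rounds.

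**Corollary.** For every bias and every fixed $\alpha>0$, the retrieval map converges to $m_{\rm final}=1$ on the whole interval $0<m_{\rm init}\le1$.

- Taking $\varepsilon=(\log N)^{-1/3}$ achieves this with integer couplings bounded by a polynomial in $N$.
- Taking $\varepsilon=N^{-1/7}$ gives $m_{\rm final}\ge1-N^{-1/7}$.
- For $P=N^\gamma$ with $1<\gamma<3/2$, the convergence still holds, with $\varepsilon=N^{-(3-2\gamma)/7}$.

For comparison, consider $\alpha=0.4$, the main setting of [1].

| Rule | Start of the plateau, $p_1=0.5$ | Start of the plateau, $p_1=0.8$ | Evidence |
|---|---|---|---|
| Centered pseudo-inverse [1] | $\approx0.75$ | $\approx0.9$ | simulation, $N=500$ |
| Centered Daydreaming [1] | $\approx0.7$ | $\approx0.7$ | simulation, $N=500$ |
| Algorithm 1 | $0$ | $0$ | proof, $N\to\infty$ |

### 4.2 Proof of Theorem 1

**Sizes.** We first check that the roles fit into $N$ neurons. We have $q\le23/\varepsilon$ and $G\le2q\bar\alpha$. The control neurons number as follows:

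- cue pairs: at most $2N/q$;
- detectors: at most $2P/G+2G\le2N/q+2G$;
- registers and selectors: $3nD=3nRB/q\le3N/q$;
- comparators: $nR\le N/q^2$;
- timer and reference pairs: $3r+2$;
- clock: $\ell\le10uRD\le40uq^5\bar\alpha^2$.

For small $c_*$ and large $N$, condition (5) gives

$$
N/q^2+2G+3r+2+\ell\le N/q,\qquad RB\le N/q .
$$

The control neurons thus number at most $8N/q$. The number $nRB$ of data neurons lies between $(1-9/q)N$ and $(1-8/q)N$.

The lower bound on $m_{\rm init}$ implies $m_{\rm init}\ge m_*$ when $C$ is large enough. All weights and thresholds are at most $2^DN^{O(1)}$, with an exponent depending on $p_1$. Since $D=O(\bar\alpha\varepsilon^{-3})$ and $P\le N^{3/2}$, Lemma 1 gives the stated precision.

**The good event.** All the randomness enters through the following lemma, proved in Appendix B.

**Lemma 2.** With probability $1-o(1)$, the following hold for all $P$ runs.

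1. The assumptions of Lemma 1 on the means $m_i$ are satisfied.
2. Rounding changes at most $2N/q$ entries of the pattern.
3. None of the first $N$ rounds contains $u$ consecutive clock neurons, in order, as a subsequence.
4. Some timer neuron stays off throughout rounds 1–3.
5. Once the cue pairs are frozen, (2) is positive exactly for the row and the column of the target pattern.

We work on this event and denote the target by $(\sigma,\rho,g)$. The rest of the argument is deterministic.

**Step 1: the clock starts by itself.** After round 1 every pair is frozen, so from then on every other neuron obeys its rule.

By item 4, $t_r$ is off from the end of round 2 to the end of round 3. Hence all clock neurons are off at the end of round 3. If $t_r$ later turns on, the whole timer is on at that moment and stays on. By induction, $t_k$ is permanently on after round $k+1$, so this happens by the end of round $r+1$.

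After round 3, therefore, the clock neurons that are on always form an initial segment, of nondecreasing length $\tau$. Once $t_r$ is on, $\tau$ gains at least 1 in every complete round. It reaches $\ell$ by round $r+\ell+1<N$.

By item 3, $\tau$ gains less than $u$ in any round. A phase spans $2u$ values of $\tau$, so **every phase contains a complete round**. Here phase 0 is counted from the end of round 3.

**Step 2: the target is identified.** By item 5, from the end of round 2 the only detectors that are on are $A_{\sigma\rho}$ and $A'_{\sigma g}$. From the end of round 3, all selectors with a different column index are off. Consequently $\pi_{lj}\in\{0,1\}$ during the whole program.

**Step 3: the registers read the table.** Since $H/2=2^DR\ge(2^k+1)R$, the rules (3) have these effects:

- $y'_{lk}$ always copies $y_{lk}$.
- $y_{lk}$ turns off in *clear* and copies $y'_{lk}$ in *hold*.
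- In *listen*, $y_{lk}$ turns on exactly when $y'_{lk}$ or a comparator of lane $l$ is on.
- A comparator in mode *off* turns off, because its rule is at most $2^D-1+D-2^{D+1}+\frac12<0$.

Fix a batch $\beta$ and a lane $l$, and write $T=T_{\beta l,\sigma\rho}$. After Clear, all comparators and register neurons are off. The comparators of other batches remain off while batch $\beta$ is processed.

We claim that at the start of Compare $k$ we have $y_{lk'}=y'_{lk'}$ for all $k'$. We also claim that this common value is digit $k'$ of $T$ for $k'>k$, and zero for $k'\le k$. This is true for $k=D-1$.

Assume it for $k$, and put $V=\sum_{k'}2^{k'}y_{lk'}$. The register does not move during Compare $k$, and

$$
\varphi(e_{\beta l})=T-V-2^k+\tfrac12 .
$$

Thus the comparator ends this step equal to digit $k$ of $T$.

During Copy $k$, the other digits are held. If digit $k$ of $T$ is 0, then $e_{\beta l}$, $y_{lk}$ and $y'_{lk}$ all remain off. If it is 1, the comparator remains on as long as $y'_{lk}$ is off, because its coupling to $y_{lk}$ is positive. So $y_{lk}$ turns on by the end of the first complete round and stays on, and $y'_{lk}$ follows by the end of the second. From then on the two sustain each other, whatever the comparator does.

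This proves the claim by induction. At the start of Write the register contains $T$. After one more complete round, the selectors make $(\pi_{lj})_j$ equal to the target's word for block $(\beta,l)$.

**Step 4: the blocks are written and then retained.** Consider a data neuron, and let $S$ be the number of other neurons in its block that are on. By (4):

- in a closed block, it turns on exactly when $S\le K-1$;
- in an open block, it turns on if $S\le K-1$, turns off if $S\ge K+1$, and copies $\pi_{lj}$ if $S=K$.

Call the number of neurons that are on the *weight* of the block. Every state of weight $K$ is fixed in a closed block.

Now let the block be open, with $\pi$ a constant word of weight $K$. Below weight $K$, every updated neuron turns on. Above weight $K+1$, every updated neuron turns off. The weight therefore enters $\{K,K+1\}$ within one round, and it stays there.

At weight $K$, the only possible flips turn on a neuron with $\pi_{lj}=1$. At weight $K+1$, the only possible flips turn off a neuron with $\pi_{lj}=0$. Each flip lowers the Hamming distance to $\pi$, and some flip is available unless the state equals $\pi$. The block thus equals $\pi$ after at most $B$ further rounds.

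Write contains the $1+1+B$ complete rounds required. Afterwards the block is closed and has weight $K$, so it never changes again.

**Step 5: the fixed point.** In phase $F$, the comparators, registers and selectors switch off within three rounds, and nothing else moves. A fixed point is reached by round $r+\ell+4=O(\bar\alpha^2\varepsilon^{-5}\log N)$.

It differs from the target in at most $9N/q$ non-data neurons and $2N/q$ rounded entries. Hence $m_{\rm final}\ge1-22/q\ge1-\varepsilon$. ∎

There is no conflict with the bounds of [11–13]. In the attractor, the state of a data neuron is determined by the other members of its block, since their total weight is fixed. Its inputs are thus not independent of the bit it must reproduce.

### 4.3 Optimality of the Initial Overlap and of the Precision

Let $h$ be the binary entropy. Let $H_c$ be the conditional entropy of a pattern entry given its cue entry. Both are in bits, and $H_c>0$ whenever $m_{\rm init}<1$.

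**Theorem 2.** Consider cues with independent flips.

(a) Let $\varepsilon<p_1(1-p_1)$ and $\sqrt N\le P\le N^{3/2}$. Suppose that some procedure, even one knowing all the patterns, reaches overlap $1-\varepsilon$ with a uniformly chosen target with probability at least $1/2$. Then, for large $N$,

$$
m_{\rm init}\ge\sqrt{\frac{\log P}{3N}}.
$$

(b) Suppose that a storage rule takes its couplings from a prescribed set of $2^b$ values. If (1) achieves mean final overlap at least $1-\varepsilon$, with $\varepsilon\le1$, then

$$
b\ge\frac{2P\,[H_c-h(\varepsilon/2)]-2\log_2(P+1)}{N-1}.
$$

The proof is in Appendix C.

At fixed load and small fixed $\varepsilon$, Theorems 1 and 2(a) show that the smallest usable overlap is $\Theta(\sqrt{\log N/N})$.

Now fix $m_{\rm init}\in(0,1)$ and a sufficiently small $\varepsilon$. Apply Theorem 1 with $\bar\alpha=\varepsilon^3b/(2C)$ and compare with Theorem 2(b). The capacity with $b$-bit couplings is then $\Theta(bN)$ throughout the range $C'\log N\le b\le c'\sqrt{N/\log N}$, for suitable constants $C'$ and $c'$. In particular, it is $\Theta(N\log N)$ for integer couplings bounded by a sufficiently large fixed power of $N$.

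## 5. Conclusions

We have shown that the centered Hopfield dynamics admits coupling matrices with an asymptotically ideal retrieval map, for every bias and every load. The threshold $m_{\rm init}\approx0.7$ at $\alpha=0.4$ and the loss of basins near $\alpha=1$ therefore reflect particular learning rules. Once a small fraction of errors is tolerated, coupling precision determines the capacity over the range of Section 4.3.

The construction has clear limits. It is not local, it uses couplings of very different magnitudes, and its constants are large. It gives no guarantee at $N=500$ and does not replace Daydreaming as a practical algorithm. Retrieval is approximate, the noise is random, and the updates are asynchronous and non-adversarial.

It remains open whether a local learning rule, or couplings of bounded precision, can produce such basins at $\alpha=0.4$. An extension to correlated patterns is also open.

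## Appendix A. Proof of Lemma 1

Put $\Lambda=4NW$. For $i$ in layer $k\ge1$ and $j$ a non-reference neuron in a layer at most $k$, set

$$
J_{ij}=J_{ji}=\Lambda^{7-k}w_{ij}.
$$

This is consistent because the weights within a layer are symmetric.

Couple $i$ to both members of its reference pair $(o,o')$ with the same integer strength $\kappa_i$. When that pair is antiparallel,

$$
h_i=2{\sum_j}'J_{ij}x_j-\Gamma_i-\kappa_i(m_o+m_{o'}),\qquad \Gamma_i={\sum_j}'J_{ij}(1+m_j)-m_i,
$$

where the primed sums omit reference neurons.

The number $m_o+m_{o'}$ is a nonzero multiple of $2/P$, of modulus at most 2. We can therefore choose $\kappa_i$ so that

$$
|\Gamma_i+\kappa_i(m_o+m_{o'})-2\Lambda^{7-k}\theta_i|\le1,
$$

with $|\kappa_i|$ bounded by a polynomial in $N,P,W$.

Later layers contribute at most $2NW\Lambda^{6-k}=\Lambda^{7-k}/2$ to $2\sum'_jJ_{ij}x_j$. Hence

$$
|h_i-2\Lambda^{7-k}\varphi_i|\le1+\Lambda^{7-k}/2<\Lambda^{7-k}.
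$$

Since $|\varphi_i|\ge\frac12$, the field $h_i$ has the sign of $\varphi_i$.

Finally, couple the members $i,i'$ of each pair in layer 0 by $-J_0$. Choose the integer $J_0$ so that $2J_0/P>1+2\sum_{j\ne i'}|J_{ij}|$ for every $i$ in layer 0. The number $s_{i'}-m_{i'}$ has the sign of $s_{i'}$ and modulus at least $2/P$. So $h_i$ has the sign of $-s_{i'}$.

All couplings not mentioned are zero, and all entries are bounded by a fixed polynomial in $N,P,W$. ∎

## Appendix B. Proof of Lemma 2

We fix the schedule and first assume independent flips.

**Item 1.** The probability that some $|m_i|=1$ is at most $2N\max(p_1,1-p_1)^P$. For a given reference pair,

$$
\Pr(m_o+m_{o'}=0)\le\binom{2P}{P}4^{-P}\le P^{-1/2}.
$$

Since $r=O(\log N)$ and $P\ge\sqrt N$, the union bound is $o(1)$.

**Item 2.** The number of changes in one block lies in $[0,q^2]$ and has mean at most $q/2+1\le q$. There are at most $N/q^2$ blocks, and they are independent. By Hoeffding's inequality, the total exceeds $2N/q$ with probability at most $e^{-2N/q^4}\le e^{-2N^{1/3}}$. This can be summed over all patterns.

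**Item 3.** Fix an ordered list of $u$ distinct roles and a round of length $M\le3N\log N$. Over the random permutation, the list occurs as a subsequence of that round with probability at most

$$
\frac{\binom Mu}{(N-u)^u}\le\Big(\frac{eM}{u(N-u)}\Big)^u\le2^{-u}\le N^{-13} \tag{6}
$$

for large $N$. There are at most $N$ relevant lists and $N$ rounds.

**Item 4.** Fix the target. Call a timer neuron *protected* if it starts off and its reference pair starts antiparallel.

Averaged over the patterns, the cue entries are independent and identically distributed. Each sign has probability at least $f_0=\min(p_1,1-p_1)$. Timer neurons are thus protected independently, each with probability at least $f_0^2$, and the set of protected indices is independent of the permutation. Since $rf_0^2\ge6u$, the Chernoff bound gives at least $3u$ protected neurons, except with probability $e^{-3u/4}\le N^{-15}$.

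Given item 1, protected neurons obey their rules from the start. Each can first turn on only after all earlier protected neurons have done so. If the $3u$-th one turns on during rounds 1–3, then one of these rounds contains $u$ successive members of the protected list, in order. By (6), this has probability at most $9uN^{-13}$.

**Item 5.** Fix the permutation and the target $\mu$. Put $\zeta=(1-m_{\rm init})/2$.

Suppose that $\eta^\mu_\nu=1$. The cue on pair $\nu$ is $(+,-)$ with probability $(1-\zeta)^2$ and $(-,+)$ with probability $\zeta^2$. These states are frozen. The two parallel states each have probability $\zeta(1-\zeta)$. Whichever member is updated first, they freeze to opposite values of $d_\nu$, so their contributions cancel. The frozen value therefore has mean $(1-\zeta)^2-\zeta^2=m_{\rm init}$.

The case $\eta^\mu_\nu=-1$ is symmetric, and $\Pr(\eta^\mu_\nu\neq0)=v$. Thus

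$$
\mathbb E[\eta^\mu_\nu d_\nu]=v\,m_{\rm init}.
$$

For $\mu'\ne\mu$, the variables $\eta^{\mu'}_\nu$ are symmetric and independent of the target and its cue. The law of the products $\eta^{\mu'}_\nu d_\nu$ is therefore unaffected by conditioning on the target and its cue.

It follows that the double sum in (2) has at most $GL$ independent terms in $[-1,1]$. Its mean is $vLm_{\rm init}\ge vLm_*$ if $\mu\in\mathcal G$, and zero otherwise. By Hoeffding's inequality, it deviates from its mean by $vLm_*/4$ or more with probability at most

$$
2\exp\Big(-\frac{v^2Lm_*^2}{32G}\Big)\le2N^{-5}.
$$

Because $vLm_*>2$, smaller deviations give the correct sign in (2). There are at most $N$ detectors.

**All patterns and both noise models.** The bad events used for items 4 and 5 have total probability $O(N^{-4})$ per target.

A cue with an exact number of flips is obtained by conditioning the binomial number of flips on its mode. That event has probability at least $1/(N+1)$. In either noise model, the union bound over $P\le N^{3/2}$ targets is therefore $O(N^{-3/2})$. ∎

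## Appendix C. Proof of Theorem 2

Let $\Xi$ denote the set of patterns.

**(a)** By Hoeffding's inequality, with probability $1-o(1)$ all pairs of patterns differ in at least $p_1(1-p_1)N$ entries. On this event, an output within distance $\varepsilon N/2$ of the target identifies its index $\mu$. Fano's inequality gives, in nats,

$$
I(\mu;\text{cue}\mid\Xi)\ge\big(\tfrac12-o(1)\big)\log P-\log2 .
$$

This information is at most $N$ times the capacity of the bit-flip channel. That capacity is the relative entropy of a Bernoulli$\big((1+m_{\rm init})/2\big)$ variable with respect to a fair bit, and it is at most $m_{\rm init}^2$. The claim follows.

**(b)** Let $Y$ consist of the $P$ cues and the schedule, and let $Z=(J,m_1,\dots,m_N)$. Write $\mathrm{Ent}$ for Shannon entropy in bits. Then

$$
\mathrm{Ent}(\Xi\mid Y)=NPH_c,\qquad \mathrm{Ent}(Z)\le\tfrac12bN(N-1)+N\log_2(P+1).
$$

The final states are functions of $(Y,Z)$, and they have mean bit error at most $\varepsilon/2$. Subadditivity of entropy, Fano's inequality for each bit and concavity of $h$ give

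$$
\mathrm{Ent}(\Xi\mid Y,Z)\le NP\,h(\varepsilon/2).
$$

Hence $NP[H_c-h(\varepsilon/2)]\le I(\Xi;Z\mid Y)\le\mathrm{Ent}(Z)$, which is the stated bound. ∎
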